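\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\K}{\mathcal K}

\title{Convex hulls of planar random walks:\\
a central limit theorem for the number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baxter (1961) showed that the number of vertices $N_n$ of the convex hull of $n$
steps of a planar random walk has expectation $2(1+\frac12+\dots+\frac1n)$, for
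every step distribution that gives no mass to lines. We determine the
fluctuations of $N_n$. If the steps have mean zero and a finite moment of some
order $p>2$, then $\{N_n-2\log n\}/\{2\log n\}^{1/2}$ is asymptotically standard
normal, and asymptotically independent of the area of the hull.

The proof gives a representation by independent
standard exponentials, resembling the one that Groeneboom (2012) used for uniform samples from a
polygon. The area swept out between two edges is replaced by the logarithm of
the time the walk needs to travel between the endpoints of an edge. On this
scale the edges form a Poisson process of rate $2$, up to an error
$O((\log n)^\e)$ in the counts, for every $\e>0$.
\end{abstract}

\section{Introduction}

Let $S_0=0$ and $S_j=X_1+\dots+X_j$, where $X_1,X_2,\dots$ are i.i.d.\ random
vectors in $\R^2$ with $\P\{X_1\in\ell\}=0$ for every line $\ell$. Let $N_n$ be
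the number of vertices, and $A_n$ the area, of the convex hull of
$S_0,\dots,S_n$. Baxter (1961) proved that, for $n\ge2$,
\begin{equation}\label{baxter}
\E N_n=2\sum_{k=1}^n\frac1k .
\end{equation}
This formula was extended to higher dimensions and to faces of every dimension
by Barndorff-Nielsen and Baxter (1963), Vysotsky and Zaporozhets (2018), and
Kabluchko, Vysotsky and Zaporozhets (2017). These results on the number of faces
all concern its expectation.

Much more is known about the convex minorant of a one-dimensional walk. By
Sparre Andersen (1954), its number of faces is distributed as the number of
cycles of a random permutation, and is therefore asymptotically normal; see also
Steele (2002) and Abramson and Pitman (2011). The combinatorial proofs rearrange
the pieces of the path above the faces, which occupy disjoint time intervals.
The time intervals spanned by the edges of a planar hull overlap, and, to our
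knowledge, the problem of finding the limit law of $N_n$ has remained open. We
solve it for centered walks with slightly more than two moments.

\begin{thm}\label{main}
Suppose that $\P\{X_1\in\ell\}=0$ for every line $\ell$, that $\E X_1=0$, and
that $\E|X_1|^p<\infty$ for some $p>2$. Let $\Sigma$ be the covariance matrix of
$X_1$. Then
\[
\left(\frac{N_n-2\log n}{\sqrt{2\log n}},\ \frac{A_n}{n}\right)
\stackrel{\mathcal D}{\longrightarrow}\bigl(Z,\ \sqrt{\det\Sigma}\,A\bigr),
\]
where $Z$ is standard normal, $A$ is the area of the convex hull of standard
planar Brownian motion on $[0,1]$, and $Z$ and $A$ are independent. The
$L^1$-Wasserstein distance between the law of the first coordinate and that of
$Z$ is $O((\log n)^{-1/2+\e})$ for every $\e>0$.
\end{thm}

Since $N_n$ is an integer, the exponent $-1/2$ cannot be improved. The limit of
the second coordinate alone is known; see Wade and Xu (2015).

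Our approach has a parallel in the treatment of uniform samples from a convex polygon in
Groeneboom (2012), which builds on Groeneboom (1988) and on Nagaev and Khamdamov
(1991). There a line is rotated around the hull of a Poisson process. The areas
it sweeps out between consecutive edges are i.i.d.\ standard exponential random
variables, so that swept area is the clock on which edges arrive at unit rate.
The limit theorem is obtained by comparing the number of edges with this clock.

There is a similar clock for a random walk. We order the
edges by the time between their endpoints, longest first, instead of by their
slopes. We show that the compensator of the resulting counting process is almost
deterministic, and equal to twice the logarithmic range of times that has been
searched. The representation by exponentials, and then Theorem \ref{main}, follow
from this.

For independent points in a general planar convex body, the central limit theorem
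is due to Pardon (2011); see Th\"ale (2026) for recent work on its rate.

\section{Representation of the edge process by i.i.d.\ exponentials}

The assumptions of Theorem \ref{main} are in force throughout. An invertible
linear map preserves vertices and multiplies areas by a constant, so we take
$\Sigma$ to be the identity matrix. We also take $p\le3$. Almost surely no three
of the points $S_j$ are collinear.

Write $u(\theta)=(\cos\theta,\sin\theta)$. For a finite path $(S_j)$, let
$h(\theta)=\max_j\ip{S_j}{u(\theta)}$. The time $\tau(\theta)$ at which this
maximum is attained is called the \emph{extreme time} in direction $\theta$. It is
almost surely unique for fixed $\theta$. The letters $c$ and $C$ denote positive
constants that depend only on $\e$ and the law of $X_1$ and may change from line
to line.

\begin{definition}
An \emph{edge} of $S=(S_0,\dots,S_n)$ is a pair $e=(i,j)$, $i<j$, such that the
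segment from $S_i$ to $S_j$ is a side of the convex hull. Its \emph{duration} is
$j-i$, its length is denoted by $|e|$, and its \emph{direction} is the angle of
its outer normal. For $0\le t\le\log n$, let $N_n(t)$ be the number of edges of
duration at least $ne^{-t}$. In particular, $N_n(\log n)=N_n$.
\end{definition}

\begin{thm}\label{rep}
Let $\e>0$. For each $n\ge3$ one can define, on an extension of the probability
space, i.i.d.\ standard exponential random variables $D_1,D_2,\dots$ with the
following properties.
\begin{enumerate}
\item[(i)] If $K(t)=\max\{j\ge0:D_1+\dots+D_j\le2t\}$, then
\[
\E\sup_{0\le t\le\log n}|N_n(t)-K(t)|\le C(\log n)^{\e}.
\]
\item[(ii)] The sequence $(D_i)$ is independent of a random variable $\hat A_n$
that satisfies $|\hat A_n-A_n/n|\le C/\log n$.
\end{enumerate}
\end{thm}

To compute a compensator we need to know what the walk looks like, given that it
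has an edge of duration $k$. Take an independent walk $S'_0,\dots,S'_k$, and
choose one of the two unit normals $u(\theta)$ of $S'_k$ by tossing a fair coin.
Almost surely there is exactly one cyclic permutation of the $k$ steps whose
partial sums $Y_0=0,Y_1,\dots,Y_k$ satisfy $\ip{Y_j}{u(\theta)}<0$ for $0<j<k$.
It starts at the time in $\{0,\dots,k-1\}$ at which $\ip{S'_j}{u(\theta)}$ is
largest. We call $(Y,\theta)$ a \emph{$k$-excursion} and put $v=Y_k=S'_k$. Cyclic
permutations preserve the law of the steps. Hence, for measurable $f\ge0$,
\begin{equation}\label{cycle}
\E f(Y,\theta)=\frac k2\,\E\sum_{\varphi}f(S',\varphi)\,
1\bigl\{\ip{S'_j}{u(\varphi)}<0,\ 0<j<k\bigr\},
\end{equation}
where the sum runs over the two angles with $u(\varphi)\perp S'_k$.

Let $S^\circ=(S_0,\dots,S_{n-k})$, and let $a$ be the extreme time of $S^\circ$ in
direction $\theta$. Inserting the excursion at time $a$ gives a path $S^*$ with
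$n$ steps:
\[
S^*_j=\begin{cases}
S_j,&0\le j\le a,\\
S_a+Y_{j-a},&a\le j\le a+k,\\
S_{j-k}+v,&a+k\le j\le n.
\end{cases}
\]
The pair $e^*=(a,a+k)$ is an edge of $S^*$ with direction $\theta$.

\begin{lemma}\label{insert}
For $1\le k\le n$ and measurable $f$, nonnegative or bounded,
\[
\E\sum_{\text{\rm edges $e$ of duration $k$}}f(S,e)=\frac2k\,\E f(S^*,e^*).
\]
\end{lemma}

\begin{proof}
Let $u(\varphi)$ be a normal of $S_{i+k}-S_i$. The pair $(i,i+k)$ is an edge with
direction $\varphi$ if and only if two conditions hold. First, the steps
$X_{i+1},\dots,X_{i+k}$ satisfy the condition in the indicator in \eqref{cycle}.
Second, the walk obtained by deleting these steps has extreme time $i$ in
direction $\varphi$. The latter walk is distributed as $S^\circ$ and is
independent of the deleted steps. Now sum over $i$ and $\varphi$, and apply
\eqref{cycle}.
\end{proof}

Taking $f=1$ gives \eqref{baxter}. If the insertion left all edges of longer
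duration unchanged, the lemma would say that edges of duration $k$ arrive at rate
$2/k$, whatever the longer edges are. The insertion does change them slightly,
and so we record them only coarsely.

Fix $\e\in(0,\frac14)$, let $n$ be large, and put
\[
L=\log n,\qquad \omega=L^{\e},\qquad Q=\lceil L^3\rceil,\qquad
\K=\{k\in\mathbb N: e^{\omega}\le k\le ne^{-\omega^3}\}.
\]
The \emph{grid directions} are $\theta_i=2\pi i/Q$, with $i$ taken modulo $Q$. Let
$\tau_i=\tau(\theta_i)$, and let $J_i=|\tau_{i+1}-\tau_i|$ be the \emph{jump} of
the extreme time over the arc $(\theta_i,\theta_{i+1})$. Let $U$ be uniform on
$[0,1)$ and independent of everything else. Define, for $x\ge1$ and integers $b$,
\[
b(x)=\lfloor L\log x+U\rfloor,\qquad
Z_b=\#\{i:J_i\ge1,\ b(J_i)=b\},\qquad
H=\lfloor LA_n/n+U\rfloor .
\]
Thus times are sorted into \emph{bins} of logarithmic width $1/L$. An arc with
$J_i\ge1$ contains the direction of an edge, so that
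\begin{equation}\label{Zsum}
\sum_bZ_b\le N_n .
\end{equation}
An edge $e$ of duration $k$ with direction in $(\theta_i,\theta_{i+1})$ is called
\emph{isolated} if
\[
J_i\ge1,\qquad b(J_i)=b(k),\qquad Z_{b(k)}=1,\qquad
|e|\ge\tfrac23|S_{\tau_{i+1}}-S_{\tau_i}|.
\]
Quantities computed from $S^*$, with the same $U$, carry a star. The next result
contains the main work. It is proved in Section \ref{sec:stab}.

\begin{prop}\label{key}
For $k\in\K$, let
\[
\eta_k=\frac{C\omega^5}{\log(n/k)}+\P\{Z_{b(k)}\ge1\}.
\]
With probability at least $1-\eta_k$, the edge $e^*$ of $S^*$ is isolated,
$H^*=H$, and $Z^*_b=Z_b$ for all $b>b(k)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{rep}]
It suffices to treat large $n$, and to prove (i) with $\omega^6$ in place of
$(\log n)^\e$. The sum of $2/k$ over those $k\in\K$ that lie in a given bin is at
most $C/L$. By \eqref{Zsum} and \eqref{baxter}, it follows that
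$\sum_{k\in\K}(2/k)\P\{Z_{b(k)}\ge1\}\le C$. Therefore
\begin{equation}\label{error}
\sum_{k\in\K}\frac2k\,\eta_k+\sum_{k\le n,\ k\notin\K}\frac2k
\le C(\omega^5\log L+\omega^3)\le C\omega^6 .
\end{equation}

Let $b$ range over $0,1,\dots,\lfloor L^2\rfloor+1$. Let $R_b$ be the number of
edges with duration in bin $b$, let $G_b$ be the number of isolated edges among
them, and let $I_b=\min(Z_b,1)$. The edges with direction in
$(\theta_i,\theta_{i+1})$ have total length at most
$|S_{\tau_{i+1}}-S_{\tau_i}|/\cos(\pi/Q)$. So an arc contains at most one
isolated edge. Two isolated edges in the same bin would belong to the same arc,
and hence $G_b\le I_b$. By \eqref{Zsum},
\[
\sum_b|R_b-I_b|\le\sum_b(R_b-G_b)+\sum_b(I_b-G_b)\le2\sum_b(R_b-G_b).
\]
The last sum counts the edges that are not isolated. Lemma \ref{insert},
Proposition \ref{key} and \eqref{error} now give
\begin{equation}\label{RI}
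\E\sum_b|R_b-I_b|\le C\omega^6 .
\end{equation}

Next we determine the compensator of the sequence $(I_b)$, run in order of
decreasing $b$. Let $\mathcal F_b$ be generated by $U$, $H$ and
$Z_{b+1},Z_{b+2},\dots$, and put
\[
p_b=\P\{I_b=1\mid\mathcal F_b\},\qquad
\lambda_b=\sum_{k\le n,\ b(k)=b}\frac2k .
\]
Write $F_b=\operatorname{sign}(p_b-2/L)$ as a function of
$(U,H,Z_{b+1},Z_{b+2},\dots)$, and let $F_b^*$ be the same function of the starred
variables. We apply Lemma \ref{insert} conditionally on $U$, and then Proposition
\ref{key} and \eqref{error}. This yields
\[
\E\sum_bF_bR_b=\sum_{k=1}^n\frac2k\,\E F^*_{b(k)}
=\sum_{k=1}^n\frac2k\,\E F_{b(k)}+O(\omega^6)
=\E\sum_bF_b\lambda_b+O(\omega^6).
\]
For bins contained in $[e^\omega,n]$ we have $|\lambda_b-2/L|\le Ce^{-\omega}$.
The other bins contribute $O(\omega)$ to $\sum_b(\lambda_b+2/L)$. Together with
\eqref{RI}, this shows that
\begin{equation}\label{comp}
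\E\sum_b|p_b-2/L|=\E\sum_bF_b(I_b-2/L)\le C\omega^6 .
\end{equation}

It remains to construct the exponentials. Take independent uniform random
variables $U_b$ on $[0,1]$, and set
\[
V_b=\begin{cases}p_bU_b,&I_b=1,\\ p_b+(1-p_b)U_b,&I_b=0.\end{cases}
\]
Given $\mathcal F_b$ and $U_{b+1},U_{b+2},\dots$, the variable $V_b$ is uniform.
So the $V_b$ are i.i.d.\ uniform and independent of $(U,H)$. Moreover,
$I_b=1\{V_b\le p_b\}$ almost surely. Let $\Pi_b$ be the nonincreasing function of
$V_b$ that has the Poisson distribution with mean $2/L$. Then
\[
\E|I_b-\Pi_b|\le\E\bigl|p_b-(1-e^{-2/L})\bigr|+\E(\Pi_b-1)_+
\le\E|p_b-2/L|+C/L^2 .
\]
By \eqref{RI} and \eqref{comp}, we get $\E\sum_b|R_b-\Pi_b|\le C\omega^6$.

In the variable $t=\log(n/x)$, bin $b$ is an interval of length $1/L$, and these
intervals cover $[0,L]$. Place $\Pi_b$ independent uniform points in the $b$th
interval, and add an independent Poisson process of rate $2$ outside the
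intervals. Conditionally on $(U,H)$, the result is a Poisson process of rate $2$
on $\R$. Let $D_1/2,D_2/2,\dots$ be its successive spacings on $[0,\infty)$. Then
(ii) holds with $\hat A_n=H/L$. At most two bins overlap $[0,t]$ without being
contained in it, so
\[
\sup_{0\le t\le L}|N_n(t)-K(t)|\le\sum_b|R_b-\Pi_b|+2\max_b\Pi_b .
\]
Since $\E\max_b\Pi_b\le1+\sum_b\E(\Pi_b-1)_+\le C$, part (i) follows.
\end{proof}

\section{The central limit theorem}

The representation gives a limit theorem for the whole edge process.

\begin{thm}\label{fclt}
Let
\[
W_n(s)=\frac{N_n(s\log n)-2s\log n}{\sqrt{2\log n}},\qquad0\le s\le1.
\]
Then $(W_n,A_n/n)$ converges in distribution, in $D[0,1]\times\R$, to
$(W,\sqrt{\det\Sigma}\,A)$. Here $W$ is standard Brownian motion, $A$ is as in
Theorem \ref{main}, and $W$ and $A$ are independent.
\end{thm}

\begin{proof}
Apply Theorem \ref{rep} with $\e<\frac12$. It shows that we may replace $N_n(t)$
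by $K(t)$ and $A_n/n$ by $\hat A_n$, and that these two are independent. The
process $K$ is a Poisson process of rate $2$, so its standardized version
converges to $W$. The area of the convex hull is a continuous function of a path
in the supremum norm. By Donsker's theorem, $A_n/n$ converges in distribution to
$\sqrt{\det\Sigma}\,A$, and hence so does $\hat A_n$.
\end{proof}

The convergence in Theorem \ref{main} is the case $s=1$. For the rate, note that a
standardized Poisson variable with mean $2\log n$ is at Wasserstein distance
$O((\log n)^{-1/2})$ from $Z$. By Theorem \ref{rep}, passing from $K(\log n)$ to
$N_n$ adds $O((\log n)^{-1/2+\e})$. This proves Theorem \ref{main}.

\begin{cor}
Let $\Lambda_n$ be the sum of the logarithms of the durations of all edges. Then
\[
(2\log n)^{-1/2}\Bigl(N_n-2\log n,\ \frac{\Lambda_n}{\log n}-\log n\Bigr)
\stackrel{\mathcal D}{\longrightarrow}
\mathcal N\left(0,\begin{pmatrix}1&1/2\\1/2&1/3\end{pmatrix}\right).
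\]
\end{cor}

\begin{proof}
Since $\Lambda_n=\int_0^{\log n}N_n(t)\,dt$, the vector on the left equals
$(W_n(1),\int_0^1W_n(s)\,ds)$.
\end{proof}

\begin{rem}
For a uniform sample from a polygon, the ratio of the asymptotic variance of the
number of vertices to its mean is $5/9$, and the number of vertices is
asymptotically correlated with the area; see Groeneboom (2012). In that model the
clock is the remaining area, which fluctuates on the same scale as the count. For
a centered walk the clock is deterministic, up to the error in \eqref{comp}. This
is the reason for the ratio $1$ in Theorem \ref{main}.
\end{rem}

\begin{rem}
Lemma \ref{insert} is the cyclic shift argument of Baxter (1961), stated for whole
paths. A related rearrangement of excursions is used for concave majorants in
Abramson and Pitman (2011). The comparison of dependent indicators with Poisson
variables through their conditional probabilities is classical; see Serfling
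(1975). Theorem \ref{fclt} is the counterpart of the theorem of DeLaurentis and
Pittel (1985) on the cycles of a random permutation. The new ingredient is
Proposition \ref{key}.
\end{rem}

\begin{rem}
Theorem \ref{main}, formula \eqref{baxter} and Fatou's lemma imply that
$\liminf_n\operatorname{var}(N_n)/(2\log n)\ge1$. We do not prove the matching
upper bound, since Theorem \ref{rep} controls the error only in $L^1$.
\end{rem}

\section{Stability of the hull under insertion}\label{sec:stab}

We now prove Proposition \ref{key}. The idea is that the hull is nearly flat
around the point of insertion. Only the directions close to $\theta$ are then
affected, and these are unlikely to carry a second edge of comparable duration.

For a unit vector $u$, write $\xi_j=\ip{S_j}{u}$ and $M_t=\max_{0\le j\le t}\xi_j$.
Let $\Delta_t$ be the diameter of $\{S_0,\dots,S_t\}$. We use the following
standard estimates. They hold for all $t\ge1$ and $y>0$, uniformly in $u$:
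\begin{align}
&\sup_{B\text{ convex}}\bigl|\P\{S_t/\sqrt t\in B\}-\P\{G\in B\}\bigr|\le Ct^{-c},
\label{BE}\\
&\sup_x\P\{\xi_t\in[x,x+y]\}\le C(1+y)/\sqrt t,\label{KR}\\
&\E\Delta_t^p\le Ct^{p/2},\qquad
\P\{\Delta_t>y\sqrt t\}\le Ce^{-cy^2}+Cy^{-p}t^{1-p/2}.\label{FN}
\end{align}
Here $G$ is a standard normal vector in $\R^2$. Estimate \eqref{BE} is the
Berry--Esseen theorem for convex sets, combined with truncation when $p<3$
(Bhattacharya and Ranga Rao, 1976). Estimate \eqref{KR} is the
Kolmogorov--Rogozin inequality (Petrov, 1995). The bounds \eqref{FN} follow from
Rosenthal's inequality (Petrov, 1995) and the inequality of Fuk and Nagaev (1971),
together with the maximal inequalities of Doob and Etemadi. A projected walk run
backwards in time is distributed as the projection on $-u$, so all estimates below
also apply to reversed walks.

We call a quantity \emph{negligible} if it is $O(L^{-q})$ for every $q$, uniformly
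in $k\in\K$ and in the directions involved. By \eqref{FN},
\begin{equation}\label{negl}
\P\{\Delta_t>c\,\omega\sqrt t\}\text{ is negligible for each fixed $c>0$,
uniformly in }t\ge e^{\omega/2}.
\end{equation}

\begin{lemma}\label{max}
For $t\ge1$ and $y\ge0$, we have $\sup_x\P\{M_t\in[x,x+y]\}\le C(1+y)/\sqrt t$.
\end{lemma}

\begin{proof}
We first bound $\P\{M_t\le y\}$. Let $T$ be independent of the walk, with
$\P\{T\ge j\}=q^j$ and $q=t/(t+1)$. By Sparre Andersen's formula (Feller, 1971,
Section XII.7) and \eqref{BE},
\[
\P\{M_T=0\}=\exp\Bigl\{-\sum_{j\ge1}\frac{q^j}{j}\P\{\xi_j>0\}\Bigr\}
\le C\sqrt{1-q}\le C/\sqrt t .
\]
Let $0=\chi_0<\chi_1<\cdots$ be the ascending ladder heights. They have i.i.d.\
increments, and $\P\{\chi_1\ge c\}\ge\P\{\xi_1\ge c\}\ge c$ for a small $c$,
uniformly in $u$. Splitting at the last ladder epoch up to time $T$ gives
\[
\P\{M_T\le y\}\le\P\{M_T=0\}\sum_{i\ge0}\P\{\chi_i\le y\}\le C(1+y)/\sqrt t .
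\]
Since $\P\{T\le t\}\ge\frac12$, the same bound holds for $\P\{M_t\le y\}$.

Now let $t\ge2$ and $t'=\lfloor t/2\rfloor$, and suppose that $M_t\in[x,x+y]$. If
the walk enters $[x,\infty)$ by time $t'$, then it rises by at most $y$ during the
$t'$ steps after its first entry. The bound just proved applies to this event.
Otherwise $\max_{t'\le j\le t}\xi_j\in[x,x+y]$. This maximum is the sum of
$\xi_{t'}$ and an independent variable, so \eqref{KR} applies.
\end{proof}

\begin{lemma}\label{local}
Let $\tau$ be the time at which $\xi_0,\dots,\xi_{n'}$ is largest, and let $r\ge1$
be an integer. Then
\begin{enumerate}
\item[(i)] $\P\{\tau>n'-r\}\le C\sqrt{r/n'}$;
\item[(ii)] for $y\ge0$,
\[
\P\{\xi_\tau-\xi_s\le y\text{ for some $s$ with }|s-\tau|\ge r\}
\le C(1+y)/\sqrt r;
\]
\item[(iii)] for $y\ge1$,
\[
\P\Bigl\{\max_{|s-\tau|\le r}|S_s-S_\tau|>y\sqrt r\Bigr\}
\le C\,\P\{\Delta_{3r}>y\sqrt r\}^{1-2/p}.
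\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i). We may assume $r\le n'/2$. If $\tau>n'-r$, then the walk run backwards from
time $n'-r$ rises by at most the diameter of the last $r$ steps. This diameter is
independent of the earlier steps and has mean $O(\sqrt r)$. Now use Lemma
\ref{max}.

(ii). We may assume $r\ge2$ and, by time reversal, consider only $s\ge\tau+r$. Let
$l=\lfloor r/2\rfloor$ and $B=\lfloor n'/l\rfloor$. Suppose that the event occurs
with $jl\le\tau<(j+1)l$. Then $j+2\le B$, and the maximum $M_{(j+1)l}$ is attained
at a time $\ge jl$. By (i), this has probability at most $C/\sqrt{j+1}$. In
addition,
\[
\max_{(j+2)l\le s\le n'}\xi_s\in[M_{(j+1)l}-y,\ M_{(j+1)l}].
\]
Condition on the first $(j+1)l$ steps. The left side is then a constant plus
independent copies of $\xi_l$ and $M_{n'-(j+2)l}$. By \eqref{KR} and Lemma
\ref{max}, the conditional probability is at most $C(1+y)/\sqrt{(B-j-1)l}$.
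Finally, $\sum_{j=0}^{B-2}\{(j+1)(B-j-1)\}^{-1/2}\le\pi$.

(iii). Suppose that the event occurs with $jr\le\tau<(j+1)r$. Let
$[t_0,t_1]=[(j-1)r,(j+2)r]\cap[0,n']$, and let $\Delta$ be the diameter of the path
on this interval. Then $\Delta>y\sqrt r$. Moreover, the projected walk rises by at
most $\Delta$ when run backwards from $t_0$, and by at most $\Delta$ when run
forwards from $t_1$. Given the steps in $[t_0,t_1]$, Lemma \ref{max} bounds the
probability of these two independent events by
$C\Delta^2\{(t_0+r)(n'-t_1+r)\}^{-1/2}$. Summing over $j$, we obtain the bound
$Cr^{-1}\E[\Delta_{3r}^2;\,\Delta_{3r}>y\sqrt r]$. H\"older's inequality and
\eqref{FN} complete the proof.
\end{proof}

The next lemma is the analogue of part (ii) for excursions.

\begin{lemma}\label{exc}
Let $(Y,\theta)$ be a $k$-excursion, with $k\ge12$. For integers $1\le r\le k/2$
and for $y,\rho\ge1$,
\[
\P\bigl\{\diam Y\le\rho,\ \ip{Y_j}{u(\theta)}\ge-y\text{ for some }j\in[r,k-r]\bigr\}
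\le C\,\frac{\rho}{\sqrt k}\,\frac{y}{\sqrt r}.
\]
\end{lemma}

\begin{proof}
Choose at most $C\rho$ unit vectors such that every unit vector is within distance
$1/\rho$ of one of them. We use \eqref{cycle} and replace $u(\varphi)$ by the
nearest of these vectors. This changes each projection by at most $1$. It is
therefore enough to show, for a fixed $u$, that the event
\[
M_k\le2,\qquad|\xi_k|\le1,\qquad\xi_j\ge-y-2\text{ for some }j\in[r,k/2]
\]
has probability at most $Cy\,r^{-1/2}k^{-3/2}$. The case $j\ge k/2$ reduces to
this one by time reversal.

Let $k'=\lfloor2k/3\rfloor$ and $k''=\lceil5k/6\rceil$. The event implies that
\[
M_r\le2,\qquad\max_{r\le j\le k'}\xi_j\in[-y-2,2],\qquad
\max_{k''\le j\le k}(\xi_j-\xi_k)\le3,\qquad|\xi_k|\le1 .
\]
Reveal the steps in the intervals $(0,r]$, $(r,k']$, $(k'',k]$ and $(k',k'']$, in
this order. By Lemma \ref{max} and \eqref{KR}, the successive conditional
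probabilities of the four events are at most $C/\sqrt r$, $Cy/\sqrt k$,
$C/\sqrt k$ and $C/\sqrt k$.
\end{proof}

From now on $k\in\K$, and
\[
\delta=\frac{\omega^2}{\log(n/k)},\qquad\text{so that}\qquad
\frac{\omega^2}{L}\le\delta\le\frac1\omega .
\]
We measure how far the hull is from having a corner with normals covering
$[\alpha,\alpha+\delta]$ by
\[
\Gamma(\alpha)=h(\alpha)+h(\alpha+\delta)-2\cos(\delta/2)\,h(\alpha+\delta/2).
\]
This quantity is invariant under translations of the path. In the sense of
distributions, $h''+h$ puts mass $|e|$ at the direction $\varphi_e$ of each edge.
Integration by parts therefore gives
\begin{equation}\label{gamma}
\Gamma(\alpha)=\sum_{e:\ \alpha<\varphi_e<\alpha+\delta}|e|\,
\sin\min(\varphi_e-\alpha,\ \alpha+\delta-\varphi_e).
\end{equation}

\begin{lemma}\label{corner}
For a walk with $n'\in[n/2,n]$ steps and any $\alpha$, the probability
$\P\{\Gamma(\alpha)\le L^7\sqrt k\}$ is negligible.
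\end{lemma}

\begin{proof}
Let $F$ be the distribution function of $\Gamma=\Gamma(\alpha)$, and let
$k\le x\le ne^{-\omega}$. For an integer $l\in[x,2x]$, insert an $l$-excursion
$(Y,\theta)$ into the first $n'-l$ steps. Write $\Gamma^\circ$ and $\Gamma^*$ for
the values of $\Gamma$ before and after the insertion. The number $\Gamma$ depends
on only three values of $h$. So, by Lemma \ref{local}(i), there is a negligible
$\nu$, not depending on $x$ or $l$, such that
\[
\P\{\Gamma^\circ\le\delta\sqrt x\}\ge F(\delta\sqrt x)-\nu .
\]
Consider the independent event
\[
\theta\in[\alpha+\delta/3,\ \alpha+2\delta/3],\qquad|v|\ge\sqrt x,\qquad
\diam Y\le\omega\sqrt x .
\]
A sector with a disc removed is a difference of two convex sets, and a cyclic
permutation of the steps at most doubles the diameter. By \eqref{BE} and
\eqref{negl}, the event has probability at least $c\delta$.

Suppose that both events occur. For $\varphi\in[\alpha,\alpha+\delta]$ we have
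$|\ip{v}{u(\varphi)}|\le\delta|v|$ and $\ip{Y_j}{u(\varphi)}\le\delta|Y_j|$. So the
insertion changes $h(\varphi)$ by at most $\delta\omega\sqrt x$, and
$\Gamma^*\le5\omega\delta\sqrt x$. The inserted edge contributes at least
$\sqrt x\sin(\delta/3)\ge\delta\sqrt x/4$ to the sum \eqref{gamma}.

A path with $\Gamma\le5\omega\delta\sqrt x$ has at most $20\omega$ edges that
contribute this much, and it has none unless $\Gamma\ge\delta\sqrt x/4$. Counting
these edges by Lemma \ref{insert}, we find
\[
20\omega\,\P\{\delta\sqrt x/4\le\Gamma\le5\omega\delta\sqrt x\}
\ge\sum_{x\le l\le2x}\frac2l\,c\delta\,\bigl(F(\delta\sqrt x)-\nu\bigr)_+ .
\]
With $y=\delta\sqrt x/5$, this implies
\[
F(25\omega y)-\nu\ge(1+c\delta/\omega)\,(F(y)-\nu).
\]
We iterate, starting from $y=L^7\sqrt k$, for which $k\le x\le kL^{17}$. Each step
multiplies $x$ by $625\omega^2$. Since $\log(n/k)\ge\omega^3$, we can take at least
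$c\log(n/k)/\log L$ steps before $x$ exceeds $ne^{-\omega}$. Hence
\[
F(L^7\sqrt k)\le\nu+\exp\Bigl\{-\frac{c\,\delta\log(n/k)}{\omega\log L}\Bigr\}
=\nu+\exp\{-c\,\omega/\log L\},
\]
which is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Write $u=u(\theta)$, and put
\[
\rho=\omega\sqrt k,\qquad r_0=\lfloor kL^{-6}\rfloor,\qquad m=\lceil kL^{10}\rceil,
\qquad\mathcal R=\{2^jr_0:j\ge0\}\cap[r_0,4m].
\]
The set $\mathcal R$ has $O(\log L)$ elements. Recall that $(Y,\theta)$ is
independent of $S$, so estimates for a fixed direction apply to the direction
$\theta$. Unless stated otherwise, $s$ ranges over the times $0,\dots,n-k$ of
$S^\circ$. We list seven events and bound the probability that each one fails.

\medskip\noindent
(a) \emph{All $\tau_i$ are at most $n-k$, and
$\ip{S_{\tau_i}-S_s}{u(\theta_i)}>2\rho$ whenever $|s-\tau_i|\ge m$.}

By Lemma \ref{local}(i) and (ii), this fails with probability at most
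$CQ(\sqrt{k/n}+\rho/\sqrt m)\le C/L$. On this event $S$ and $S^\circ$ have the same
extreme times in all grid directions.

\medskip\noindent
(b) \emph{We have $\diam S\le\omega\sqrt n$ and $|v|\ge\sqrt k/L$. Both $Y$ and the
last $k$ steps of $S$ have diameter at most $\rho$. For each $r\in\mathcal R$,}
\[
|S_s-S_a|\le\omega\sqrt r\ \text{ if }|s-a|\le r,\qquad
|Y_i-Y_j|\le\omega\sqrt r\ \text{ if }|i-j|\le r\le k .
\]

By \eqref{BE}, the condition on $v$ fails with probability at most $C/L^2$. The
other conditions fail with negligible probability, by \eqref{negl} and Lemma
\ref{local}(iii). For the last one, note that $r$ consecutive steps of $Y$ form at
most two stretches of $S'$. Each stretch lies in one of $O(L^6)$ fixed time
intervals of length $2r$.

\medskip\noindent
(c) \emph{We have}
\begin{align*}
\ip{S_a-S_s}{u}&>\delta|S_s-S_a|&&\text{if }r_0\le|s-a|\le2m,\\
-\ip{Y_j}{u}&>\delta\min(|Y_j|,|Y_j-v|)&&\text{if }r_0\le j\le k-r_0 .
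\end{align*}

Suppose that (b) holds and that one of these inequalities fails. Choose
$r\in\mathcal R$ such that $|s-a|$, or $\min(j,k-j)$, lies in $[r,2r)$. The left
side of the failing inequality is then at most $y=\delta\omega\sqrt{2r}$, and
$y\ge1$. By Lemma \ref{local}(ii) and Lemma \ref{exc}, this has probability at most
$C\delta\omega^2$. Summing over $r$ gives the bound $C\delta\omega^2\log L$.

\medskip\noindent
(d) \emph{The function $g(\varphi)=\max_s\ip{S_s-S_a}{u(\varphi)}$ exceeds
$L^7\sqrt k$ in every direction $\varphi$ at angular distance at least $\delta$
from $\theta$.}

The function $g$ is the support function of $S^\circ-S_a$. It is nonnegative, and
$g(\theta)=0$. So, for the path $S^\circ$, we have $g(\theta+\delta)\ge\Gamma(\theta)$
and $g(\theta-\delta)\ge\Gamma(\theta-\delta)$. By Lemma \ref{corner}, both numbers
exceed $L^7\sqrt k$, except with negligible probability.

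Let $\psi\in[\delta,\pi-\delta]$. The vector $u(\theta\pm\delta)$ is a nonnegative
combination of $u(\theta)$ and $u(\theta\pm\psi)$, in which the second coefficient
is $\sin\delta/\sin\psi\le1$. By sublinearity of support functions,
$g(\theta\pm\psi)\ge g(\theta\pm\delta)$.

For the remaining directions, which lie within $\delta$ of $\theta+\pi$, event (b)
gives
\[
g(\varphi)\ge g(\theta+\pi)-\delta\omega\sqrt n
\ge\max_s\ip{S_s}{u}-\delta\omega\sqrt n .
\]
By Lemma \ref{max}, the right side exceeds $\delta\omega\sqrt n\ge L^7\sqrt k$,
except with probability $C\delta\omega$. So the probability that (b) holds and (d)
fails is at most $C\delta\omega$.

\medskip\noindent
(e) \emph{The two grid directions $\theta_i$ adjacent to $\theta$ satisfy
$|\tau_i-a|<m$.}

If (a) holds and (e) fails, the edges of $S^\circ$ with direction in the arc
containing $\theta$ have total duration at least $m$. Then either $S^\circ$ has more
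than $L^2$ edges, or this arc contains an edge of duration at least $k$. The first
event has probability at most $C/L$, by \eqref{baxter}. By Lemma \ref{insert} and
\eqref{BE}, the second has probability at most
$\sum_{l=k}^n(2/l)(1/Q+Cl^{-c})\le C/L^2$.

\medskip\noindent
(f) \emph{For $x=k$, and for each $x=J_i\ge1$, the number $L\log x+U$ is at distance
more than $3L^{-5}$ from the integers. Moreover, $H^*=H$.}

Since $U$ is uniform and independent of the paths, the first condition fails with
probability at most $CQL^{-5}\le C/L^2$. On (b), the hulls of $S$ and $S^*$ are both
within Hausdorff distance $\rho$ of the hull of $S^\circ$. Their areas then differ
by at most $C\rho\,\omega\sqrt n=C\omega^2\sqrt{kn}$. Using $U$ again, we see that
the probability that (b) holds and $H^*\ne H$ is negligible.

\medskip\noindent
(g) \emph{We have $Z_{b(k)}=0$.}

\medskip
Since $\delta\omega^2\log L\le C\omega^5/\log(n/k)$, all seven events hold with
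probability at least $1-\eta_k$. Assume that they do. Almost surely $\theta$ is not
a grid direction. The rest of the proof is deterministic.

To each time $j$ of $S^*$ assign a \emph{parent} time of $S^\circ$. The parent is
$j$ if $j\le a$, it is $a$ if $a<j\le a+k$, and it is $j-k$ if $j>a+k$. Every time
of $S^\circ$ is a parent, and every point of $S^*$ is within distance $\rho$ of the
position of $S^\circ$ at its parent time. By (a), the parent $s_i$ of $\tau_i^*$
therefore satisfies $|s_i-\tau_i|<m$. Call $\theta_i$ \emph{far} if
$|\tau_i-a|\ge m$, and \emph{near} otherwise.

If $\theta_i$ is far, then $s_i$ and $\tau_i$ lie strictly on the same side of $a$.
All points on that side are translated by the same vector, so $s_i=\tau_i$. Thus
$\tau^*_i=\tau_i$ if $\tau_i<a$, and $\tau_i^*=\tau_i+k$ if $\tau_i>a$.

Let $\theta_i$ be near. By (b), $g(\theta_i)\le\omega\sqrt{2m}\le L^7\sqrt k$. By (d),
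the angle $\psi=\theta_i-\theta$, taken in $(-\pi,\pi]$, satisfies $0<|\psi|<\delta$.
Hence $|u(\theta_i)-u|<\delta$. It follows that each of the points covered by (c)
has a smaller projection on $u(\theta_i)$ than a suitable reference point. In
$S^\circ$ the reference point is $S_a$, and in $S^*$ it is $S^*_a$ or $S^*_{a+k}$.
Since $|s_i-a|<2m$, we conclude that $|\tau_i-a|<r_0$, and that $\tau_i^*$ is within
$r_0$ of $a$ or of $a+k$.

We now determine which of these two cases occurs. Let $P_0$ be $S^*_a$ or
$S^*_{a+k}$, and let $P$ be a point of $S^*$ within $r_0$ steps of $P_0$. Then
$\ip{P-P_0}{u}\le0$ and $|P-P_0|\le\omega\sqrt{r_0}\le\omega L^{-2}|v|$. Therefore
\[
\ip{P-P_0}{u(\theta_i)}\le|\psi|\,\omega L^{-2}|v|<|v|\,|\sin\psi|
=|\ip{v}{u(\theta_i)}| .
\]
So $\tau_i^*$ is within $r_0$ of $a+k$ if $\ip{v}{u(\theta_i)}>0$, and within $r_0$
of $a$ otherwise. The sign of $\ip{v}{u(\theta_i)}$ changes exactly when the sign of
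$\psi$ does.

It remains to compare the jumps $J_i$ and $J^*_i$. There are four kinds of arcs.
\begin{enumerate}
\item The arc contains $\theta$. By (e), both its endpoints are near, so $J_i<2r_0$
and $|J_i^*-k|<2r_0$. By (f), $b(J_i^*)=b(k)$. Also,
$|S^*_{\tau^*_{i+1}}-S^*_{\tau^*_i}|\le|v|+2\omega\sqrt{r_0}\le\frac32|v|$.
\item The arc does not contain $\theta$, and both endpoints are near. The two angles
$\psi$ have the same sign, so $J_i$ and $J_i^*$ are both less than $2r_0$. Such jumps
do not contribute to any bin $b\ge b(k)$.
\item Both endpoints are far, and their extreme times are on the same side of $a$.
Then $J_i^*=J_i$.
\item For every other arc, $J_i\ge m-r_0$ and $|J_i^*-J_i|\le k+4r_0$. By (f),
$b(J_i^*)=b(J_i)$.
\end{enumerate}
Hence $Z_b^*=Z_b$ for $b>b(k)$, and $Z^*_{b(k)}=Z_{b(k)}+1=1$ by (g). Together with
case 1, this shows that $e^*$ is isolated. Since $H^*=H$ is part of (f), the proof is
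complete.
\end{proof}

\section{Concluding remarks}

Lemma \ref{corner} can be viewed as a discrete counterpart of the smoothness of the
convex hull of planar Brownian motion, proved in Cranston, Hsu and March (1989). It
is what makes the clock deterministic: the edges of short duration are spread over
many small arcs, and these hardly interact. A walk with nonzero drift is not covered
by our theorem. Its hull has two sharp ends, and we expect the short edges of the
upper and the lower boundary to interact there, as they do in the corner of a polygon.
We expect a central limit theorem in that case too, possibly with a different variance.

In dimension $d\ge3$, the same picture suggests that each cell of the normal fan of the
hull is split, on the logarithmic time scale, at a rate proportional to the measure of
the great hyperspheres that meet it. This would connect the face numbers of the hull with
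random splitting tessellations of the sphere. We have not proved such a statement.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abramson, J. and Pitman, J. (2011). Concave majorants of random walks and related Poisson
processes. \emph{Combin. Probab. Comput.} 20, 651--682.

Barndorff-Nielsen, O. and Baxter, G. (1963). Combinatorial lemmas in higher dimensions.
\emph{Trans. Amer. Math. Soc.} 108, 313--325.

Baxter, G. (1961). A combinatorial lemma for complex numbers. \emph{Ann. Math. Statist.}
32, 901--904.

Bhattacharya, R. N. and Ranga Rao, R. (1976). \emph{Normal Approximation and Asymptotic
Expansions}. Wiley, New York.

Cranston, M., Hsu, P. and March, P. (1989). Smoothness of the convex hull of planar Brownian
motion. \emph{Ann. Probab.} 17, 144--150.

DeLaurentis, J. M. and Pittel, B. G. (1985). Random permutations and Brownian motion.
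\emph{Pacific J. Math.} 119, 287--301.

Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications},
Vol.~II, 2nd edn. Wiley, New York.

Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of independent random
variables. \emph{Theory Probab. Appl.} 16, 643--660.

Groeneboom, P. (1988). Limit theorems for convex hulls. \emph{Probab. Theory Related Fields}
79, 327--368.

Groeneboom, P. (2012). Convex hulls of uniform samples from a convex polygon.
\emph{Adv. Appl. Probab.} 44, 330--342.

Kabluchko, Z., Vysotsky, V. and Zaporozhets, D. (2017). Convex hulls of random walks: expected
number of faces and face probabilities. \emph{Adv. Math.} 320, 595--629.

Nagaev, A. V. and Khamdamov, I. M. (1991). Limit theorems for functionals of random convex
hulls (in Russian). Preprint, Tashkent.

Pardon, J. (2011). Central limit theorems for random polygons in an arbitrary convex set.
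\emph{Ann. Probab.} 39, 881--903.

Petrov, V. V. (1995). \emph{Limit Theorems of Probability Theory}. Oxford University Press.

Serfling, R. J. (1975). A general Poisson approximation theorem. \emph{Ann. Probab.} 3,
726--731.

Sparre Andersen, E. (1954). On the fluctuations of sums of random variables II.
\emph{Math. Scand.} 2, 195--223.

Steele, J. M. (2002). The Bohnenblust--Spitzer algorithm and its applications.
\emph{J. Comput. Appl. Math.} 142, 235--249.

Th\"ale, C. (2026). Uniform Berry--Esseen bounds for random polygons. arXiv:2612.00369.

Vysotsky, V. and Zaporozhets, D. (2018). Convex hulls of multidimensional random walks.
\emph{Trans. Amer. Math. Soc.} 370, 7985--8012.

Wade, A. R. and Xu, C. (2015). Convex hulls of random walks and their scaling limits.
\emph{Stochastic Process. Appl.} 125, 4300--4320.

\endgroup
\end{document}
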